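\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ve}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Mirror graphs are universal reflectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finely corrugated mirror reflects light according to a random law, which is reversible and preserves the cosine measure. Every such law is known to be a limit of the laws produced by cavities with overhanging walls or by detached mirrors. We prove that overhangs are unnecessary: in every dimension, every such law is a weak limit of the laws produced by graphs of smooth periodic functions. In particular, in every dimension there are asymptotically perfect retroreflectors that are smooth and star-shaped.
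\end{abstract}

\section{Introduction}

Reflecting foils and matte metal finishes are commonly made by moulding or embossing. A surface obtained in this way has no overhangs; it is the graph of a function. The same assumption is standard in the microfacet models of computer graphics \cite{Heitz} and is often made in the study of random billiards \cite{CFG}. Seen from a distance, such a surface reflects light according to a random law. Which laws can be obtained?

Two conditions are necessary: the law must preserve the cosine measure, and it must be reversible. If mirrors of any shape are allowed, these conditions describe the closure of the set of laws. This was proved by Plakhov \cite{Rough} (see \cite{Survey,Book} for higher dimensions) and independently, in the plane, by Angel, Burdzy and Sheffield \cite{ABS}. Both constructions let the light in through a small aperture and send it between curved mirrors, some of which face away from the source. A graph has no such mirrors.

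For graphs, even the single law of {\it retroreflection}, which reverses each ray, is difficult. The collection of retroreflectors in \cite{MR} contains two graphs, both planar. The {\it helmet} \cite{GPT} has normalized resistance $0.9977$, against the ideal value $1$. The {\it notched angle} is asymptotically perfect. No higher-dimensional version of either is given in \cite{MR}, and the best value reported there from three-dimensional simulations is $0.9$. The other two objects, the mushroom and the tube \cite{BKMP}, have overhangs.

There is a reason to expect further restrictions on graphs. A reflection from a graph never decreases the vertical component of the velocity, and this does forbid some reversible laws (remark \ref{r obstruction}). The aim of this paper is to show that no restriction survives passage to the limit: {\it in every dimension, the laws of smooth periodic graphs are weakly dense among all reversible laws preserving the cosine measure}. To our knowledge this is new already in the plane.

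Our surface consists of deep channels that narrow with depth. We first show that an arbitrarily small narrowing is enough to rearrange the descending rays in any way that preserves the measure and the vertical velocity. The key is an echo effect, which undoes the spreading of a beam along the channel. We then use these rearrangements to lead a thin stream of rays over a long series of slightly tilted mirrors, while all other rays wait their turn. The idea of an echo comes from physics \cite{Hahn,GOM}, and our echo is made exact by the synchronization of random circle maps, a phenomenon going back to Antonov \cite{Ant}. Related controllability results for the Liouville equation, with controls of both signs, can be found in \cite{KPS}.

Section \ref{s prelim} contains the definitions. In section \ref{s results} we state the main theorem and apply it to bounded bodies; we also extend the notched angle to all dimensions. Section \ref{s conveyor} derives the main theorem from the statement on rearrangements. That statement is proved in section \ref{s sorting} by means of the echo, which is constructed in section \ref{s echo}. Some standard tools are collected in the appendix.

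\section{Mathematical preliminaries}\label{s prelim}

\subsection{Reliefs}

Let $d\ge2$ and $m=d-1$. We call the coordinate $x_d$ in $\RR^d$ the height and write a unit velocity as $v=(u,v_d)$, with $u$ in the unit ball $\BB\subset\RR^m$. A descending velocity is determined by $u$. The cosine measure on descending velocities corresponds to the Lebesgue probability measure $\lambda$ on $\BB$.

\begin{definition}
A {\it relief} is the closure $B$ of a domain in $\RR^d$ with piecewise smooth boundary such that $\partial B$ lies between two horizontal planes, $B$ is invariant under a cubic lattice of horizontal translations, and $x\in B$ implies $x-te_d\in B$ for all $t>0$.
\end{definition}

Thus a relief may have vertical walls, but no overhangs. The main example is $B=\{x_d\le f(x_1,\dots,x_m)\}$ with $f$ smooth and periodic.

Consider the billiard outside $B$. As usual, we disregard the null set of trajectories that meet a singular point, touch the boundary, or have infinitely many reflections (see \cite{Tab}). Let a particle come from above, with position uniformly distributed over the period cell and with $u$ distributed according to $\lambda$. It leaves with a horizontal velocity $u^+$.

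\begin{definition}
The {\it measure generated by the relief} is the distribution $\eta_B$ of the pair $(u,-u^+)$. For the graph of $f$ we write $\eta_f$. A probability measure on $\BB\times\BB$ is {\it admissible} if it is symmetric under exchange of the factors and both its marginals equal $\lambda$. The set of admissible measures is denoted by $\MM$.
\end{definition}

Scattering followed by time reversal is a measure preserving involution, so $\eta_B\in\MM$. The set $\MM$ is weakly closed, and homothetic reliefs generate the same measure. The admissible measure $\eta_\star$ concentrated on the diagonal describes retroreflection, and $\lambda\otimes\lambda$ is Lambert's law.

\subsection{Monotonicity}

The outer normal $\nn$ to a relief satisfies $\nn_d\ge0$. A reflection replaces $v$ by $v-2\langle v,\nn\rangle\nn$, where $\langle v,\nn\rangle<0$. Hence {\it $v_d$ never decreases along a trajectory}. Each trajectory consists of a descending half, along which $|u|$ does not decrease, and an ascending half. The latter is the time reversal of the descending half of another trajectory.

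\begin{remark}\label{r obstruction}
No smooth graph generates a measure concentrated on the set $\{|u|^m+|u^+|^m=1\}$, although this set carries admissible measures. This is clear for constant $f$. Otherwise, consider the particles that descend below a level $c>\min f$. When they cross this level, in either direction, their horizontal velocity has distribution $\lambda$, under which the mean of $|u|^m$ is $1/2$. By monotonicity, the mean of $|u|^m+|u^+|^m$ over these particles is at most $1$. The inequality is strict when $c$ is slightly below a point where $\nabla f\ne0$, since an open set of particles is reflected near that point and continues to descend.
\end{remark}

\subsection{Sections of a channel}

A {\it section} is a region with piecewise smooth boundary between two horizontal planes, with the following properties. Its horizontal cross-sections decrease by inclusion with depth. The top one is a slab $0<x_1<w$ and the bottom one is a slab $0<x_1<w'$. The region is periodic in $x'=(x_2,\dots,x_m)$. Its walls are mirrors.

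To put one section under another, we rescale it so that the widths match. We require the ratios of $w'$ and of the period to $w$ to be rational, so that every finite stack of sections is again a section. The condition on $w'$ can be met by adding an arbitrarily narrow horizontal step, and we shall not mention it again.

A descending particle at the top or bottom of a section is described by $x'$ and by a point of
$$
M=(0,1)\times\BB,\qquad d\mu=dx\,d\lambda(u),
$$
where $x$ is $x_1$ divided by the width. In all statements about measure, $x'$ is uniformly distributed over the period cell. The {\it transmission map} takes the state of a particle at the top to its state at the bottom, if it gets there. By monotonicity, every descending particle at the bottom has come from the top. So the transmission map is a bijection of its domain onto the whole bottom phase space, and it preserves the measure $dx_1\,dx'\,d\lambda$.

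By an automorphism we mean an invertible measure preserving map, modulo null sets. We write $\Aut(M\,|\,p)$ for the group of automorphisms that preserve a function $p$.

\begin{definition}
An automorphism $\Phi$ of $(M,\mu)$ is {\it attainable} if for every $\delta>0$ there is a section whose transmission map, outside a set of measure $\delta$, is defined and has $M$-component within $\delta$ of $\Phi$.
\end{definition}

Such a section has $w'\ge(1-\delta)w$. Attainable maps form a semigroup closed under convergence in measure (appendix \ref{a measure}).

\section{Universality and retroreflectors}\label{s results}

\subsection{Graphs}

\begin{theorem}\label{t main}
Let $d\ge2$. For every $\eta\in\MM$ there are $\ZZ^m$-periodic functions $f_k\in C^\infty(\RR^m)$ such that $\eta_{f_k}$ converges weakly to $\eta$. Thus the weak closure of the set of measures generated by smooth periodic graphs is exactly $\MM$.
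\end{theorem}

The proof occupies sections \ref{s conveyor}--\ref{s echo}. By rescaling, the functions $f_k$ can be made to tend to zero uniformly. Remark \ref{r obstruction} shows that the limit cannot be dispensed with. The proof gives no useful bound on the slopes or on the number of reflections.

\subsection{Star-shaped bodies}

The {\it normalized resistance} of a bounded body is $r(B)=\frac12\EE(1-\langle v,v^+\rangle)$, where $v$ and $v^+$ are the initial and final velocities of a random particle incident on $B$ from an isotropic flow \cite{MR}. For $\eta\in\MM$ put
$$
\FF(\eta)=\frac12\int\Big(1+\langle u,\tilde u\rangle+\sqrt{1-|u|^2}\sqrt{1-|\tilde u|^2}\Big)\,d\eta(u,\tilde u).
$$
This is the corresponding mean for a relief, and $\FF(\eta_\star)=1$.

\begin{theorem}\label{t star}
For every $d\ge2$ and $\eta\in\MM$ there are functions $g_k\in C^\infty(S^{d-1})$, tending uniformly to $1$, such that the star-shaped bodies $B_k=\{t\zeta:\ \zeta\in S^{d-1},\ 0\le t\le g_k(\zeta)\}$ satisfy $r(B_k)\to\FF(\eta)$. For $\eta=\eta_\star$ they form an asymptotically perfect retroreflector.
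\end{theorem}

\begin{proof}
Take a smooth periodic $f\le0$ with $\FF(\eta_f)$ close to $\FF(\eta)$. Almost every trajectory is stable under $C^1$-small perturbations of the mirror. Hence $\FF(\eta_{f\circ A})$ is close to $\FF(\eta_f)$ for all linear maps $A$ close to orthogonal ones.

Cover the sphere, up to a set of small measure, by finitely many disjoint charts $y_i$ whose differentials are close to isometries. Choose smooth cutoffs $0\le\chi_i\le1$ supported in the charts and equal to $1$ on most of them, and put
$$
g(\zeta)=1+a\sum_i\chi_i(\zeta)f(y_i(\zeta)/a).
$$
Near a point where $\chi_i=1$, the body magnified $1/a$ times approaches in $C^1$, as $a\to0$, a translate of the relief of $f\circ dy_i$. The point of incidence becomes equidistributed over its period cell. The body lies in the unit ball, so a particle that leaves the ball does not return. Thus, for small $a$, the resistance is close to $\FF(\eta_f)$. Finally, $r(B_k)\to1$ means that $v^++v\to0$ in probability.
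\end{proof}

\begin{remark}
The normalized resistance of every planar body equals $\FF(\eta)$ for some $\eta\in\MM$ \cite[section 2.4]{MR}. So its infimum $0.6585\ldots$, found in \cite{ARMA}, does not change when one admits only smooth star-shaped bodies.
\end{remark}

\subsection{Notched angle in higher dimensions}

For retroreflection one can also obtain convergence in norm. We use the result of \cite[section 4]{MR} on the truncated notched angle: for every $\delta>0$ there is a periodic step function $g\le0$ on $\RR$, with finitely many steps per period, whose relief satisfies $\PP(u^+=-u)>1-\delta$.

\begin{theorem}\label{t notch}
For suitable $1=a_1\gg a_2\gg\dots\gg a_m>0$, the relief of the function $\sum_{i=1}^m a_i\,g(x_i/a_i)$ satisfies $\PP(u^+=-u)>1-m\delta$.
\end{theorem}

\begin{proof}
Suppose that the sum of the first $k$ terms reverses $u_1,\dots,u_k$ with probability greater than $1-k\delta$. Its faces are parallel to the coordinate hyperplanes, so each particle meets a horizontal face exactly once. The next term cuts fine grooves in the horizontal faces.

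In the grooves, the projection of the motion to the $(x_{k+1},x_d)$-plane is the planar billiard for $g$, with uniform initial position and cosine distributed angle. It reverses $u_{k+1}$ with probability greater than $1-\delta$ and preserves $|v_d|$ and the other horizontal components. Let $a_{k+1}\to0$, with $1/a_{k+1}$ an integer. The time spent in the grooves tends to zero in probability. So, with probability tending to $1$, the particle meets the same vertical faces of the previous relief as before. This completes the induction.
\end{proof}

\section{Conveyor}\label{s conveyor}

The following statement is the main tool.

\begin{statement}\label{st sort}
Every automorphism of $M$ that preserves $|u|$ is attainable.
\end{statement}

In this section we deduce theorem \ref{t main} in dimension $d$ from statement \ref{st sort} in the same dimension. In section \ref{s sorting} the statement is proved directly for $d=2$, and for $d\ge3$ with the help of theorem \ref{t main} in dimension $d-1$. Both therefore follow by induction on $d$.

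Fix $\eta\in\MM$, a small rational $\delta>0$, and a partition of $\BB$ into sets $Q_1,\dots,Q_q$ of positive measure with null boundaries. We shall construct a relief $B$ with
\begin{equation}\label{goal}
\sum_{i,j}|\eta_B(Q_i\times Q_j)-\eta(Q_i\times Q_j)|\le14\delta .
\end{equation}
This suffices, since the measure of any relief is a weak limit of measures of smooth graphs (appendix \ref{a smooth}).

\subsection{Histories}

Let $0<\ve<\pi/4$, $\nn=-e_1\cos\ve+e_d\sin\ve$, and $Rv=v-2\langle v,\nn\rangle\nn$. A {\it narrowing} of depth $h$ is a section whose right wall is flat with normal $\nn$. It reduces the width by $b=h\tan\ve$.

Normalize the Lebesgue measure $dv$ on the sphere so that $|v_d|\,dv$ on the lower hemisphere corresponds to $\lambda$, and let $\sigma$ be the distribution of $v_d$ under $dv$. Write $z_\pm=\max(\pm z,0)$. The flux of descending particles hitting the tilted wall is $b\varpi$, where
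$$
d\varpi=\frac{\langle v,\nn\rangle_-}{\sin\ve}\,dv\qquad(v_d<0).
$$
Call such a velocity {\it turning} if $(Rv)_d>0$, and let $\varpi_0$ be the restriction of $\varpi$ to turning velocities. The map $v\mapsto v^*=-Rv$ is an involution of the set of turning velocities and preserves $\varpi_0$.

Let $\EE_s$ denote the average over the latitude $v_d=s<0$, and put
$$
\alpha(s)=\EE_s\langle v,\nn\rangle_-,\qquad\beta(s)=\EE_s\langle v,\nn\rangle_+ .
$$
Then $\alpha(s)-\beta(s)=|s|\sin\ve$.

We define a Markov chain that lists the hits of a particle on tilted walls in reverse order. Suppose that the present velocity has $v_d=s$.
\begin{itemize}
\item With probability $1-\beta(s)/\alpha(s)$ the chain stops and outputs a {\it label} $X\in\BB$, uniformly distributed on the sphere $|X|^2=1-s^2$.
\item Otherwise it chooses $\tilde v$ on the same latitude, with density proportional to $\langle\tilde v,\nn\rangle_+$, and moves to $R\tilde v$.
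\end{itemize}
Let $\Pi$ be its substochastic transition kernel. One step applied to the measure $\varpi$ produces labels with distribution $\lambda$, because the stopping mass at latitude $s$ is $(\alpha-\beta)\,d\sigma/\sin\ve=|s|\,d\sigma$. It also produces vectors $\tilde v$ with distribution $\langle\tilde v,\nn\rangle_+\,d\tilde v/\sin\ve$ on the lower hemisphere. The reflection $R$ takes this measure to the non-turning part of $\varpi$. Hence
$$
\varpi=\varpi_0+\varpi\Pi .
$$
Comparing total masses, we see that $\varpi_0$ is a probability measure.

Start the chain with distribution $\varpi_0$. Iteration of the last identity gives
\begin{equation}\label{occupation}
\sum_{i\ge0}\varpi_0\Pi^i\le\varpi .
\end{equation}
So the expected number of steps is finite, and the distribution of the label is at most $\lambda$. Having mass $1$, it equals $\lambda$. We obtain a random {\it history} $\hh=(v^1,\dots,v^\ell;X)$, whose law we denote by $\PP$. By construction,
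\begin{equation}\label{matching}
(Rv^{i+1})_d=v^i_d\quad(1\le i<\ell),\qquad |X|^2=1-(v^\ell_d)^2 .
\end{equation}
Only $v^1$ is turning, and $|v^i_d|$ increases with $i$.

\begin{statement}\label{st label}
For every measurable $Q\subset\BB$,
$$
\int\big|\PP(X\in Q\mid v^1=v)-\lambda(Q)\big|\,d\varpi_0(v)\to0\quad\text{as }\ve\to0 .
$$
\end{statement}

We postpone the proof to the end of the section. Choose $\ve$ so small that $\varpi_0(G)>1-\delta$, where $G$ is the set of turning $v$ such that both $\PP(X\in Q_i\mid v^1=v)$ and $\PP(X\in Q_i\mid v^1=v^*)$ are at least $(1-\delta)\lambda(Q_i)$ for all $i$. On pairs of histories $(\hh,\hh')$ consider the measure
$$
(1-\delta)\sum_{i,j}\eta(Q_i\times Q_j)\int_G\PP(\,\cdot\mid v^1=v,\,X\in Q_i)\otimes\PP(\,\cdot\mid v^1=v^*,\,X\in Q_j)\,d\varpi_0(v).
$$
It is symmetric, its marginals do not exceed $\PP$, and its mass is greater than $1-2\delta$. Discard the pairs in which one of the histories has $\ell>\ell_0$ or $|v^1_d|<\tau$. For large $\ell_0$ and small $\tau\in(0,1)$, the remaining symmetric measure $\mm$ has mass at least $1-3\delta$. The labels $X,X'$ of the two histories satisfy
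\begin{equation}\label{cells}
\mm(X\in Q_i,\ X'\in Q_j)\le\eta(Q_i\times Q_j).
\end{equation}

\subsection{Schedule}

Choose $h<\delta\tau/4$ so that $b=h\tan\ve$ is rational and $\ell_0b<\delta$. Put
$$
N=\lfloor(1-2\delta)/b\rfloor,\qquad w_j=1-\delta-jb\quad(0\le j\le N).
$$
Then $w_j\ge\delta$. Consider $N$ narrowings of depth $h$, the $j$th leading from width $w_{j-1}$ to width $w_j$. Let $M_j=(0,w_{j-1})\times\BB$, with the measure $dx_1\,d\lambda$, be the phase space at the entrance of the $j$th narrowing. We single out two subsets of $M_j$.

The first is $\mathcal W_j=\{\delta/2<x_1<w_{j-1}-\delta/2,\ |v_d|\ge\tau\}$. Its particles move horizontally by less than $\delta/4$ inside the narrowing and meet no wall.

To define the second, take a hit on the tilted wall with $v_d\le-\tau$ and $|(Rv)_d|\ge\tau$. The same estimate shows that the particle has no other reflection in the narrowing and enters it within $\delta/2$ of the right wall. These hits thus correspond to a set $\mathcal H_j\subset M_j$ disjoint from $\mathcal W_j$. The distribution of velocities on $\mathcal H_j$ is $b\varpi$, restricted by the two inequalities. On the turning part of $\mathcal H_j$, reflection followed by time reversal defines a measure preserving involution $I_j$, which takes the velocity $v$ to $v^*$.

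The space of {\it planned particles} is
$$
\Sigma=\{\ell_0,\dots,N\}\times\{\text{pairs of histories}\}\times[0,1]\ \ni\ z=(k,\hh,\hh',y).
$$
It carries the product of $b$ times the counting measure, $\mm$, and Lebesgue measure. Its mass is at least $(1-3\delta)^2\ge1-6\delta$. The {\it partner} of $z$ is $z^*=(k,\hh',\hh,y)$.

The schedule of $z$ depends on $k$ and $\hh$. The particle waits, with horizontal velocity $X$, in the narrowings $1,\dots,k-\ell$. It then hits the tilted walls of the narrowings $k-\ell+1,\dots,k$ with the velocities $v^\ell,\dots,v^1$, and the last hit turns it back.

Let us check that the $j$th narrowing has room for this schedule. The waiting particles have $k>j$. The distribution of their horizontal velocities is therefore at most
$$
(N-j)b\,\lambda\le(w_j-\delta)\lambda,
$$
and it is concentrated on $\{|v_d|\ge\tau\}$. So they fit in $\mathcal W_j$. The hitting particles with $k=j+i-1$ have velocity $v^i$. By (\ref{occupation}), the total distribution of their velocities is at most $b\varpi$. They satisfy $v_d\le-\tau$ and $|(Rv)_d|\ge\tau$, by (\ref{matching}) and the choice of $\mm$. So they fit in $\mathcal H_j$.

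By appendix \ref{a measure} there is a measure preserving injection
$$
\iota_j:\{z\in\Sigma:\ k\ge j\}\to\mathcal W_j\cup\mathcal H_j
$$
that gives each particle its scheduled velocity and puts it in the appropriate set. We can also arrange that
\begin{equation}\label{partner}
\iota_j(z^*)=I_j\,\iota_j(z)\qquad\text{when }k=j .
\end{equation}
Indeed, these are the only particles with turning velocities, and the equality $|v_d|=|v^*_d|$ holds on a null set. So we may choose $\iota_j$ first where $|v^1_d|>|(v^1)^*_d|$, and extend it by (\ref{partner}).

Since $Nb\le w_0$, there is also a measure preserving injection $\iota_0:\Sigma\to M_1$ that gives each particle the horizontal velocity $X$.

Let $T_j$ be the transmission map of the $j$th narrowing, and let $T_0$ be the identity. For the particles with $k\ge j$, the correspondence
$$
T_{j-1}\iota_{j-1}(z)\mapsto\iota_j(z)
$$
is a measure preserving bijection between two subsets of $M_j$. By (\ref{matching}), it preserves $|u|$. It therefore extends to an automorphism $\Phi_j$ of $M_j$ preserving $|u|$. After normalization of the width, $\Phi_j$ is attainable by statement \ref{st sort}.

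\subsection{The relief}

Imagine first an ideal channel that applies $\Phi_j$ just before the $j$th narrowing, for each $j$. A particle entering it at $\iota_0(z)$ follows the schedule of $z$ and turns in the $k$th narrowing. By (\ref{partner}), it then retraces the descent of $z^*$. Hence $(u,-u^+)=(X,X')$ for this particle.

Now replace each $\Phi_j$ by a section approximating it, and rescale the subsequent sections to match. Close the channel with a horizontal floor. Repeat it with period $1$ in $x_1$, leaving solid walls of top width $\delta$ between the channels. The result is a relief $B$.

Let the approximations improve, with $N$ and the ideal channel fixed. By appendix \ref{a measure}, the map describing the descent to the entrance of the $k$th narrowing converges in measure to the ideal map, in normalized coordinates. The same holds for its inverse, which describes the ascent. So $(u,-u^+)$ converges in measure to $(X,X')$ on $\iota_0(\Sigma)$.

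Let $p_{ij}$ be the measure of the planned particles with $X\in Q_i$ and $X'\in Q_j$. For sufficiently good approximations, $\eta_B(Q_i\times Q_j)\ge p_{ij}-\delta/q^2$. By (\ref{cells}) we also have $\eta(Q_i\times Q_j)\ge p_{ij}$. Since $\sum p_{ij}\ge1-6\delta$, inequality (\ref{goal}) follows. This proves theorem \ref{t main}, given statements \ref{st sort} and \ref{st label}.\qed

\medskip
{\it Proof of statement \ref{st label}.} Since $X$ has distribution $\lambda$, the map $\psi\mapsto\EE(\psi(X)\mid v^1)$ is a contraction from $L^1(\lambda)$ to $L^1(\varpi_0)$. It is therefore enough to show that the $L^1(\varpi_0)$-distance from $\EE(\psi(X)\mid v^1)$ to $\int\psi\,d\lambda$ tends to zero for smooth $\psi$ compactly supported in $\BB\setminus\{0\}$.

Let $\bar\psi(s)=\EE_s\psi(u)$, and let $H(s)$ be the mean of $\psi$ over the ball $|u|^2<1-s^2$. The function $H$ is smooth on $[-1,0]$, and
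\begin{equation}\label{ode}
\frac{1-s^2}{m}\,H'(s)=|s|\,\big(\bar\psi(s)-H(s)\big).
\end{equation}
Let $D(s)$ be the expected change of $H(v_d)$ in one step of the chain from latitude $s$, where the new value is taken to be $\psi(X)$ if the chain stops. Then
$$
\alpha(s)D(s)=|s|\sin\ve\,\big(\bar\psi(s)-H(s)\big)+\EE_s\Big[\langle v,\nn\rangle_+\big(H(s-2\langle v,\nn\rangle\sin\ve)-H(s)\big)\Big].
$$
We have $\EE_s\langle v,\nn\rangle_+^2=(1-s^2)/(2m)+O(\ve)$. By Taylor's formula and (\ref{ode}), $\alpha(s)D(s)=O(\ve^2)$ uniformly in $s$. Summing over the steps and using (\ref{occupation}), we get
$$
\int\big|\EE(\psi(X)\mid v^1)-H(v^1_d)\big|\,d\varpi_0\le\int|D|\,d\varpi=\frac1{\sin\ve}\int_{-1}^0\alpha|D|\,d\sigma=O(\ve).
$$
Finally, $|v^1_d|\le2\sin\ve$ and $H(0)=\int\psi\,d\lambda$.\qed

\section{Sorting}\label{s sorting}

This section is devoted to statement \ref{st sort}. We unfold the motion across the channel by introducing the {\it phase} $\theta\in\TT=\RR/\ZZ$ and the {\it slope} $\omega>0$:
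$$
\theta=\frac{x-1}2\ \text{ if }u_1>0,\qquad\theta=\frac{1-x}2\ \text{ if }u_1<0,\qquad\omega=\frac{|u_1|}{|v_d|}.
$$
The right wall is at $\theta=0$, and $\theta$ is uniformly distributed under $\mu$. From now on the length unit in each section is chosen so that its top width is $1/2$. A straight section of depth $t$ then acts by $\theta\mapsto\theta+t\omega$.

For $d=2$ we have $M=\TT\times(0,\infty)\ni(\theta,\omega)$. Here $\omega=\tan\varphi$, where $\varphi$ is the angle between the velocity and the downward vertical.

\begin{statement}\label{st echo}
Let $d=2$. For every measurable $\gamma:(0,\infty)\to\TT$, the rotation $(\theta,\omega)\mapsto(\theta+\gamma(\omega),\omega)$ is attainable.
\end{statement}

This is proved in section \ref{s echo}. We now deduce statement \ref{st sort} from it.

\subsection{The planar case}

We use a distant binary digit of $\varphi$ as an auxiliary bit, in the manner of reversible computing. Fix $n\ge2$ and an interval $J=(\omega_1,\omega_2)$ with $0<\omega_1<\omega_2<\infty$. Put $h=1/(n\omega_2)$ and $\Delta=\Delta_\omega=(-h\omega,0)\subset\TT$. For small $a>0$, define the {\it bit} of a particle as $\lfloor\varphi/2a\rfloor\bmod2$.

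Let $K$ be a narrowing with tilt $a$ and depth $h$, followed by the rotation through $-h\omega$. As $a\to0$, the map $K$ tends to the identity in measure. For $\omega\in J$, outside a set of measure $O(a)$, it acts on $\varphi$ as follows. A particle with $\theta\in\Delta$ hits the tilted wall once, so that $\varphi$ increases by exactly $2a$ and the bit changes. The other particles keep their value of $\varphi$.

For $p,q\in\frac1n\ZZ/\ZZ$ define a rotation $G_{pq}$ as follows. For $\omega\in J$ it shifts $\theta$ by $-p$ if the bit is $0$, and by $-q$ if the bit is $1$. For $\omega\notin J$ it is the identity. Put $S_{pq}=G_{pq}^{-1}KG_{pq}$. For $\omega\in J$, this map exchanges
$$
\{\theta\in\Delta+p,\ \text{bit }0\}\quad\text{and}\quad\{\theta\in\Delta+q,\ \text{bit }1\}
$$
by translation in $\theta$, and fixes the phase and the bit elsewhere. This description holds up to errors in $(\theta,\omega)$, and up to an exceptional set, that vanish as $a\to0$. For $\omega\notin J$, the map tends to the identity in measure.

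Let $p\ne q$. The product $S_{pp}S_{qq}$ changes the bit on the two disjoint arcs $\Delta+p$ and $\Delta+q$. The product $S_{pq}S_{qp}$ exchanges these arcs and changes the bit on them. Hence $S_{pq}S_{qp}S_{pp}S_{qq}$ converges in measure, as $a\to0$, to the exchange of the two arcs over $J$. For fixed $a$ this product is a limit of transmission maps, by statement \ref{st echo}. So the exchange is attainable.

If $\omega_1/\omega_2$ is close to $1$, the length of $\Delta$ is close to $1/n$. Subdividing $J$ and passing to the limit, we attain the exchange of $(p-1/n,p)$ and $(q-1/n,q)$ over any interval of slopes, and then over any measurable set. These exchanges generate a dense subgroup of $\Aut(M\,|\,\omega)$ (appendix \ref{a measure}). This proves statement \ref{st sort} for $d=2$.

\subsection{Higher dimensions}

Let $d\ge3$, and assume theorem \ref{t main} in dimension $d-1$. Put
$$
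\rho=|u|/|v_d|,\qquad\xi=(|u_1|,u_2,\dots,u_m)/|u| .
$$
Then $(\theta,\xi,\rho)$ are coordinates on $M$, and $\omega=\rho\xi_1$. We must attain $\Aut(M\,|\,\rho)$. Equip the hemisphere $S\ni\xi$ with the probability measure proportional to $\xi_1\,d\xi$. The projection $\xi\mapsto\xi'=(\xi_2,\dots,\xi_m)$ identifies $S$ with the unit ball of $\RR^{m-1}$ with its Lebesgue probability measure.

It suffices to work on $\{\rho<\rho_0\}$ for arbitrarily large $\rho_0$, so in this subsection attainability refers to that set. Let $h=1/(2\rho_0)$, and let
$$
Y=\{\theta=-t\omega,\ 0<t<h,\ \rho<\rho_0\}
$$
be the set of particles that reach the right wall of a straight section at a depth $t<h$. In the coordinates $(t,\xi,\rho)$, the measure $\mu$ on $Y$ is the product of $dt$, the measure on $S$, and a measure in $\rho$. Maps of $Y$ are extended by the identity.

\smallskip
(a) {\it Any rearrangement of $\theta$ that depends only on $\omega$ is attainable.} Extend a planar section cylindrically in $x'$. It preserves $u_2,\dots,u_m$, and the projection of the motion to the $(x_1,x_d)$-plane is the planar billiard. For fixed $u_2,\dots,u_m$, the pair $(\theta,\omega)$ has the same distribution as in the plane. So the claim follows from the planar case. In particular, we can rearrange $t$ on $Y$ by any automorphism of $(0,h)$ depending on $\omega$.

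\smallskip
(b) {\it For any interval $J\subset(0,h)$ and automorphism $\Gamma$ of $S$, the map that applies $\Gamma$ to $\xi$ for $t\in J$, and is the identity elsewhere, is attainable.} Involutions generate a dense subgroup of $\Aut(S)$, so we may suppose that $\Gamma$ is an involution. Its graph carries an admissible measure for dimension $d-1$. Choose a smooth $\ZZ^{m-1}$-periodic function $g>0$ with $\eta_g$ close to this measure.

Consider the section of depth $h$ whose right wall is
$$
x_1=\tfrac12\ \text{ above }J,\qquad x_1=\tfrac12-a\,g(x'/a)\ \text{ on }J,\qquad x_1=\tfrac12-a\max g\ \text{ below }J,
$$
with $a$ small and rational. The two horizontal steps intercept a set of measure $O(a)$. The remaining walls are vertical and preserve $\rho$.

The horizontal projection of a particle with $t\in J$ is scattered by the relief of $g$, in a time tending to zero with $a$. The tangential part of its new direction is close to $-\Gamma(\xi')$, with probability close to $1$. Since $h\omega<1/2$ both before and after scattering, it does not return to the right wall. Follow this section by the rotation through $-h\omega$. In the limit we attain the map $(t,\xi',\rho)\mapsto(t,-\Gamma(\xi'),\rho)$ for $t\in J$, with the identity elsewhere. Composing with the same map for $\Gamma=\mathrm{id}$ removes the minus sign.

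\smallskip
(c) {\it For any measurable function $\chi(\xi,\rho)$, the shift $t\mapsto t+\chi\bmod h$ on $Y$ is attainable.} Let $\mathcal N$ be the set of functions $\chi$ such that the shift by $c\chi$ is attainable for all real $c$. It is a vector space closed under convergence in measure. By (a) it contains $\rho^k\xi_1^k$ for all $k\ge1$. Conjugating by (b) with $J=(0,h)$, we see that it contains $\rho^k(\xi_1^k\circ\Gamma)$ for all $\Gamma$.

The functions $\xi_1^k\circ\Gamma$ span a dense subspace of $L^2(S)$. Indeed, suppose that $\psi$ is orthogonal to all of them. The supremum and the infimum over $\Gamma$ of $\int\psi\cdot(\xi_1^k\circ\Gamma)$ are given by the similarly and oppositely ordered rearrangements of $\psi$ and $\xi_1^k$. They coincide only if $\psi$ is constant, and then $\psi=0$ because $\xi_1^k>0$.

Thus $\mathcal N$ contains $\rho^k\psi(\xi)$ for all $k\ge1$ and $\psi\in L^2(S)$. These functions span a dense subspace of $L^2$ in $(\xi,\rho)$, which proves the claim.

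\smallskip
(d) {\it The group $\Aut(Y\,|\,\rho)$ is attainable.} Let $n$ be a power of $2$, and divide $(0,h)$ into $n$ equal cells. By (c), we can shift the cells cyclically over any measurable set of $(\xi,\rho)$. Conjugating by the permutations of cells provided by (a), we obtain all $n$-cycles over this set. Since $n$ is even, they generate the symmetric group.

Identify $S$ with $[0,1]$ as a measure space and divide it too into $n$ equal cells. Then $(0,h)\times S$ becomes an $n\times n$ grid. For $\rho$ in a given set $C$, we can exchange the cells $(i,j)$ and $(i',j)$ and fix everything else. Conjugate this map by the exchange of $(i',j)$ and $(i',j')$ for all $\rho$, which is available by (b). We get the exchange of $(i,j)$ and $(i',j')$ for $\rho\in C$ only. These exchanges generate all permutations of the grid over $C$, and the claim follows by density.

\smallskip
(e) Finally, fix $\omega_0>0$ and take $n$ with $2/n<h\omega_0$. Divide the set $M'=\{\rho<\rho_0,\ \omega>\omega_0\}$ into $n$ parts according to the arc $(i/n,(i+1)/n)$ containing $\theta$. By (a), any two of these parts can be moved into $Y$ and back. So, by (d), every automorphism that preserves $\rho$ and is supported on two of the parts is attainable. Such automorphisms generate a dense subgroup of $\Aut(M'\,|\,\rho)$. Letting $\omega_0\to0$ and then $\rho_0\to\infty$, we obtain statement \ref{st sort}.\qed

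\section{Echo}\label{s echo}

It remains to prove statement \ref{st echo}. Here $d=2$. We shall approximate reflections of the phase circle and then compose two of them.

\subsection{Noisy reflections}

With a section having transmission map $T$ associate the operator on $L^2(M)$ that takes $\psi$ to $\psi\circ T$, extended by zero outside the domain of $T$. It is a contraction. Let $\mathcal S$ be the closure of the set of these operators in the weak operator topology. Multiplication is separately continuous in this topology, so $\mathcal S$ is a semigroup. If the operator $\psi\mapsto\psi\circ\Phi$ of an automorphism belongs to $\mathcal S$, then $\Phi$ is attainable, because weak convergence of contractions to an isometry is strong.

Let $\kappa=(\kappa_\omega)$ be a family of probability measures on $\TT$, weakly continuous in $\omega>0$. The corresponding {\it noisy reflection} is the operator
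$$
V_\kappa\psi(\theta,\omega)=\int\psi(\zeta-\theta,\omega)\,d\kappa_\omega(\zeta).
$$
We call $\kappa$ {\it good} if $V_\kappa\in\mathcal S$. The family of uniform measures is good: by the Riemann--Lebesgue lemma, its operator is the weak limit of the operators of long straight sections.

For a smooth function $F\ge0$ on $\RR$ with $F(z)=O(z^{-2})$ at infinity, put
\begin{equation}\label{kick}
f_\omega(\theta)=2(1+\omega^2)\sum_{k\in\ZZ}F\Big(\frac{k-\theta}{\omega}\Big).
\end{equation}
Let $\tilde f_\omega$ correspond in the same way to a second such function $\tilde F$.

\begin{statement}\label{st wrap}
Let $\kappa$ be good. Let $\zeta$ have distribution $\kappa_\omega$, and let $U$ be uniform on $\TT$ and independent of $\zeta$. Then the family $\kappa'_\omega$ of distributions of
$$
\zeta'=\zeta+f_\omega(U)+\tilde f_\omega(\zeta-U)
$$
is good.
\end{statement}

We first deduce statement \ref{st echo}. Since attainable maps form a closed set, we may assume that $\gamma$ is a smooth real function.

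Write $\hat F(\omega)=\int F(z)e^{-2\pi i\omega z}\,dz$ and $p(\omega)=2\omega(1+\omega^2)$. If $\hat F$ has compact support, Poisson's summation formula turns (\ref{kick}) into
\begin{equation}\label{poisson}
f_\omega(\theta)=p(\omega)\sum_{k\in\ZZ}\hat F(k\omega)e^{-2\pi ik\theta}.
\end{equation}
Fix a large integer $n$. With $c=\pi2^{-n}$, let $\Lambda$ be the multiple of
$$
\Big(\frac{\sin cz}{z}\Big)^2+\Big(\frac{\cos cz}{z+\pi/(2c)}\Big)^2
$$
that has integral $1$. Then $\Lambda$ is comparable to $1/(1+z^2)$, and $\hat\Lambda$ is supported in $[-2^{-n},2^{-n}]$. For $\omega>2^{-n}$, the term $C\Lambda$ in $F$ thus contributes $Cp(\omega)$ to $f_\omega(\theta)$, independently of $\theta$.

We treat the intervals $J_j=(2^j,2^{j+1})$ in the order $j=n-1,n-2,\dots,-n$. Throughout we keep a good family $\kappa$ and a number $D\ge0$, which records the accumulated drift. Initially $\kappa$ is uniform and $D=0$. We follow the random variable
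$$
y=\zeta-\gamma(\omega)-Dp(\omega)\in\TT .
$$

For the interval $J_j$ choose a smooth function $A$ with $0<A\le1/(2\pi)$ on $J_j$ and $A=0$ elsewhere. For a smooth real function $b(\omega)$, let $F_b$ be the real Schwartz function with
$$
\hat F_b(\omega)=\frac{iA(\omega)}{2p(\omega)}\,e^{2\pi ib(\omega)}\qquad(\omega>0).
$$
One {\it step} consists in applying statement \ref{st wrap} with
$$
F=C\Lambda+F_0,\qquad\tilde F=C\Lambda+F_b,\qquad b=\gamma+Dp,
$$
and replacing $D$ by $D+2C$. The constant $C$ is taken so large that $F$ and $\tilde F$ are nonnegative.

If $\omega>2^j$, then $k\omega\notin J_j$ for $k\ge2$. For these slopes (\ref{poisson}) gives
$$
f_\omega(\theta)=Cp+A\sin2\pi\theta,\qquad\tilde f_\omega(\theta)=Cp+A\sin2\pi(\theta-b).
$$
Consequently the step replaces $y$ by
\begin{equation}\label{martingale}
y'=y+A\sin2\pi U+A\sin2\pi(y-U)=y+2A\sin(\pi y)\cos\pi(2U-y).
\end{equation}
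In particular, it leaves $y$ unchanged on the intervals already treated, where $A=0$.

Let $\omega\in J_j$, and represent $y$ by a point of $[0,1]$. As $2A\sin\pi y\le\min(y,1-y)$, formula (\ref{martingale}) gives $y'\in[0,1]$. Averaging over $U$, we find
$$
\EE\,y'^2=\EE\,y^2+2A^2\,\EE\sin^2\pi y .
$$
The left side never exceeds $1$. So, when the step is repeated, the values of $\EE\sin^2\pi y$ form a convergent series, whatever the initial distribution of $y$. By dominated convergence, finitely many steps make $\int_{\omega\in J_j}\EE\sin^2\pi y\,d\mu$ as small as we wish. We then pass to the next interval.

Thus, for any $\delta>0$, we obtain a good family $\kappa$ and a number $D$ with
\begin{equation}\label{sync}
\int_{2^{-n}<\omega<2^n}\EE\sin^2\pi\big(\zeta-\gamma-Dp\big)\,d\mu<\delta .
\end{equation}
A further application of statement \ref{st wrap}, with $F=\tilde F=C\Lambda$, increases $D$ by any prescribed amount and preserves (\ref{sync}). So there is also a good family $\kappa^0$ satisfying (\ref{sync}) with $0$ in place of $\gamma$, and we may take the same $D$ for both families.

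The operator $V_{\kappa^0}V_\kappa\in\mathcal S$ describes the random rotation $\theta\mapsto\theta+\zeta-\zeta^0$. As $\delta\to0$ and $n\to\infty$, the difference $\zeta-\zeta^0$ tends to $\gamma(\omega)$ in probability. Hence the rotation through $\gamma$ belongs to $\mathcal S$, and statement \ref{st echo} follows.\qed

\subsection{Two kicks}

{\it Proof of statement \ref{st wrap}.} Multiplying $F$ and $\tilde F$ by wide cutoffs changes the continuous functions $f$ and $\tilde f$ arbitrarily little on compact sets of slopes. Since $\mathcal S$ is closed, we may assume that $F$ and $\tilde F$ are supported in an interval $(-L,L)$.

A {\it kick} is a section of depth $2L$ whose right wall, at depth $z$ measured from the middle, is displaced inward by $a\int_{-L}^zF$. It has no overhangs because $F\ge0$. In what follows $a\to0$, and all estimates are uniform for $\omega$ in a compact subset of $(0,\infty)$.

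Suppose that a particle would have phase $\theta$ at the middle if the wall were straight. Then it hits the right wall at the depths $(k-\theta)/\omega+O(a)$, and the number of hits is bounded. A hit at depth $z$ increases $\varphi$ by $2\arctan(aF(z))$, and so increases $\omega$ by $2a(1+\omega^2)F(z)+O(a^2)$. The particle therefore leaves the kick in the state
\begin{equation}\label{exit}
\big(\theta+L\omega+O(a),\ \ \omega+af_\omega(\theta)+O(a^2)\big).
\end{equation}

Now apply, in this order: a straight section of depth $1/a-L$; the kick given by $F$; the noisy reflection $V_\kappa$; the kick given by $\tilde F$; and another straight section of depth $1/a-L$. The product of the five operators belongs to $\mathcal S$.

Start from $(\theta,\omega)$ and put $U=\theta+\omega/a$. By (\ref{exit}), the phase after the first kick is $U+L\omega+O(a)$. The noisy reflection takes it to $\zeta-U-L\omega+O(a)$, where $\zeta$ has distribution $\kappa_{\omega+O(a)}$. The phase entering formula (\ref{exit}) for the second kick is then $\zeta-U+O(a)$. After that kick the slope is
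$$
\omega''=\omega+af_\omega(U)+a\tilde f_\omega(\zeta-U)+O(a^2).
$$
The final phase is
$$
\zeta-U+\frac{\omega''}{a}+O(a)=\zeta+f_\omega(U)+\tilde f_\omega(\zeta-U)-\theta+O(a).
$$
The large term $\omega/a$ has cancelled; this is the echo.

As $a\to0$, the variable $U$ becomes uniform and independent of $(\theta,\omega)$, by the Riemann--Lebesgue lemma. Also $\kappa_{\omega+O(a)}\to\kappa_\omega$. Testing against continuous functions of compact support, we conclude that our operators converge weakly to $V_{\kappa'}$. The family $\kappa'$ is weakly continuous, and so it is good.\qed

\medskip
This completes the proof of theorem \ref{t main}.

\section{Appendix}

\subsection{Facts from measure theory}\label{a measure}

We use Rokhlin's theorem \cite{Rokhlin} in the following form. Let $p:X\to Z$ be a measurable map of standard Borel spaces, and let $X$ carry a finite measure whose conditional measures on the fibres of $p$ have no atoms. Then $X$ is isomorphic over $Z$ to $Z\times[0,1]$, with the product of the image measure on $Z$ and Lebesgue measure. This has three consequences.

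\begin{enumerate}
\item If $X$ and $X'$ are two such spaces over $Z$, and the image measure of $X$ does not exceed that of $X'$, then there is a measure preserving injection $X\to X'$ commuting with the projections.
\item A measure preserving bijection between two subsets of $X$ that preserves $p$ extends to an element of $\Aut(X\,|\,p)$. Indeed, the complements of the subsets have the same image measure.
\item Divide $[0,1]$ into $n$ equal intervals. The maps of $Z\times[0,1]$ that exchange two of them by translation over a measurable subset of $Z$ generate a subgroup of $\Aut(X\,|\,p)$. As $n$ runs through any sequence in which each term is a proper divisor of the next, these subgroups are dense in the topology of convergence in measure. This is the fibred form of the weak approximation theorem \cite{Halmos}. The same holds for square grids in $[0,1]^2$.
\end{enumerate}

We also use the following property of convergence in measure. Consider injective measurable maps, defined on subsets of $M$, that multiply the measure by a positive constant. Say that $T_k\to T$ if the constants converge and, for each $\delta>0$, the points of the domain of $T$ where $T_k$ is undefined or differs from $T$ by more than $\delta$ form a set whose measure tends to zero. Then $T_k\to T$ and $S_k\to S$ imply $S_kT_k\to ST$ and $T_k^{-1}\to T^{-1}$.

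Indeed, by Lusin's theorem, $S$, $T^{-1}$ and the indicators of their domains are uniformly continuous on a compact set with complement of small measure. Images and preimages of small sets under all the maps involved are uniformly small. The same argument applies when $T_k$ and $S_k$ also act on the periodic variable $x'$, and only their $M$-components are required to converge.

\subsection{Smoothing of a relief}\label{a smooth}

Let $B$ be a relief and $\Omega$ its complement. Let $\phi_a$ be a smooth, radial, nonnegative mollifier, positive at the origin and supported in the ball of radius $a$. Put
$$
\chi_a=1_\Omega*\phi_a+ax_d .
$$
Since $B$ has no overhangs, $\partial\chi_a/\partial x_d\ge a$. Hence $\{\chi_a=1/2\}$ is the graph of a periodic $C^\infty$ function $f_a$.

For small $a$ this graph lies within distance $a$ of $\partial B$. Near a regular point of $\partial B$ we have
$$
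1_\Omega*\phi_a=\Theta(s/a)+O(a),\qquad\nabla(1_\Omega*\phi_a)=a^{-1}\Theta'(s/a)\,\nn+O(1),
$$
where $s$ is the signed distance to $\partial B$, and $\Theta$ is a fixed nondecreasing function with $\Theta(0)=1/2$ and $\Theta'(0)>0$. So the graph converges to $\partial B$ in $C^1$ near every regular point, including the points of vertical walls.

Almost every trajectory has finitely many reflections, all transversal and at regular points, and does not meet $\partial B$ otherwise. Its final velocity is therefore the limit of the final velocities for $f_a$. By dominated convergence, $\eta_{f_a}\to\eta_B$ weakly. A homothety makes the period equal to $1$.

\end{document}
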